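\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\mrd}{\mathrm{d}}
\newcommand{\mre}{\mathrm{e}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\Var}{\operatorname{Var}}

\title{Subcritical non-linear heat equations\\ without Picard expansions}
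\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chevyrev and Mirsajjadi proved that non-linear heat equations on $\T^n$ are locally well-posed, throughout the subcritical regime, for stationary and suitably symmetric random initial conditions with a spectral gap. We give a short proof of their theorem in its full generality. We truncate the non-linearity at a time-dependent level and apply the spectral gap inequality to the whole non-linear term. Gr\"onwall's lemma closes the resulting estimate. The proof uses no trees, no expansion and no induction, and it is the same however close the problem is to criticality.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $n,k\ge1$ be integers, let $\T^n=\R^n/\Z^n$, and let $E$ be a finite-dimensional real inner product space. We study the equation
\begin{equation}\label{eq:A}
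\partial_tA=\Delta A+F(A,DA)\qquad\text{on }(0,T)\times\T^n
\end{equation}
for an $E$-valued function $A$ started from a random distribution $X$. We write $A_t=A(t,\cdot)$ and $DA=(\partial_1A,\dots,\partial_nA)$. The non-linearity $F\colon E\times E^n\to E$ is
\[
F(x,y)=\sum_{i=0}^kQ_i(x,y)+\sum_{i=0}^{2k+1}P_i(x)\;,
\]
where the polynomials $Q_i$ and $P_i$ are homogeneous of degree $i$ in $x$, and $Q_i$ is linear in $y$.

\paragraph{Scaling.}
The leading part of $F$ is $F_\crit=Q_k+P_{2k+1}$. It scales like $\Delta A$ when $A$ has dimension $-1/k$, so initial conditions of regularity $\eta>-1/k$ are called subcritical. The usual fixed point argument in the H\"older--Besov space $\CC^\eta$ needs the stronger condition $\eta>-1/(k+1)$, and well-posedness can fail without it, see \cite{Che} for $k=1$. Randomness of $X$ is what closes this gap.

\paragraph{Random fields.}
A function of a distribution $\xi$ is \emph{cylindrical} if it has the form $\Phi(\xi)=\varphi(\langle\xi,\phi_1\rangle,\dots,\langle\xi,\phi_m\rangle)$ with $\varphi\in\CC^\infty(\R^m;\R)$ and $\phi_i\in\CC^\infty(\T^n;E)$. Given $q\in(1,\infty)$, we set
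\[
|\nabla\Phi|(\xi)=\sup_{|h|_{L^q}\le1}|\partial_h\Phi(\xi)|\;,
\]
where $\partial_h$ is the derivative in the direction $h$. By duality, this is the $L^{q/(q-1)}$-norm of the functional derivative $\delta\Phi/\delta\xi$. The \emph{spectral gap inequality} for $X$ states that there is $C>0$ such that
\begin{equation}\label{eq:SG}
\Var\,\Phi(X)\le C\,\E\big[|\nabla\Phi|(X)^2\big]\qquad\text{for all bounded cylindrical }\Phi\;.\tag{SG}
\end{equation}
The space $L^q$ has scaling dimension $-n/q$, which is subcritical when $q>nk$.

\paragraph{Main result.}
We prove the main theorem of Chevyrev and Mirsajjadi \cite{CM26} under their hypotheses, which we now recall. Our $q$ is their $q_*$. Let $\CR\xi(x)=\xi(-x)$.

\begin{assumption}\label{ass:field}
The $E$-valued random distribution $X$ on $\T^n$ has a translation invariant law and satisfies \eqref{eq:SG} for some $q\in(nk,\infty)$. Unless $F_\crit\equiv0$, there is also $\sigma\in\{0,1\}$ such that $-\CR^\sigma X$ has the same law as $X$, where $\sigma\equiv k\pmod 2$ if $Q_k\not\equiv0$.
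\end{assumption}

Fix an even function $\chi\in\CC_c^\infty(\R^n)$ of integral one. For a distribution $\xi$ on $\T^n$, let $\xi^\e=\chi^\e*\xi$, where $\chi^\e=\e^{-n}\chi(\cdot/\e)$.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass:field}, let $A^\e$ be the maximal smooth solution of \eqref{eq:A} with $A^\e_0=X^\e$. There exist a random time $T\in(0,1)$ and a random smooth solution $A$ of \eqref{eq:A} on $(0,T)\times\T^n$ with the following properties. Almost surely, $A^\e$ exists on $[0,T)$ for every $\e\in(0,1]$. For all $\eta<-n/q$ and $p\in[1,\infty)$, we have $\E[T^{-p}]<\infty$ and
\begin{equation}\label{eq:convergence}
\lim_{\e\downarrow0}\sup_{t\in(0,T)}\big\{|A^\e_t-A_t|_{\CC^\eta}+t^{-\eta/2}|A^\e_t-A_t|_\infty\big\}=0
\end{equation}
almost surely and in $L^p(\P)$. Moreover, $|A_t-X|_{\CC^\eta}\to0$ almost surely as $t\downarrow0$.
\end{theorem}

\subsection{Method of proof}

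We expect that $|A_t|+\sqrt t\,|DA_t|\le t^{-c}$ for small $t$, where $\frac n{2q}<c<\frac1{2k}$. Put $\delta=\frac12-kc>0$. In this region $F$ has size $t^{\delta-1-c}$, which need not be integrable at $t=0$. This is why \cite{CM26} subtracts terms of the Picard expansion, whose number diverges as $q\downarrow nk$. However, the \emph{derivative} of $F$ with respect to $(A,\sqrt t\,DA)$ has size $t^{\delta-1}$, which is always integrable. The spectral gap inequality only asks for derivatives and expectations.

We therefore cut off $F$ outside this region. The truncated equation has global solutions $u^\e$, and its linearisation is bounded in $L^q$ by a deterministic constant (Section~\ref{sec:det}). We then apply \eqref{eq:SG} to the $\e$-derivative of the non-linear term. This gives a linear integral inequality for the moments of $\partial_\e u^\e$, and hence a bound of order $\e^{2\kappa-1}$ with $\kappa>0$ (Section~\ref{sec:prob}). So the curve $\e\mapsto u^\e$ has finite length. It follows both that $u^\e$ converges and that the cutoff is inactive up to a random time independent of $\e$ (Section~\ref{sec:proof}).

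If $F=F_\crit$, the expectation of the non-linear term vanishes by symmetry. To include the lower order terms, we multiply them by an extra, constant component of the solution. Switching them on is then a shift of the initial condition by an element of $L^q$, which the derivative estimate already covers.

\subsection{Related works and motivations}

Initial conditions like the three-dimensional Gaussian free field were treated in \cite{CC,CCHS}, with the Yang--Mills heat flow as motivation. The whole subcritical regime was reached in \cite{CM25} for Gaussian fields and $k=1$, using Feynman diagrams. See also \cite{HLR} for the Allen--Cahn equation. In \cite{CM26}, diagrams are replaced by an induction over trees based on \eqref{eq:SG}, in the spirit of \cite{LOTT}. This is the only earlier proof of Theorem~\ref{thm:main} that we know of.

We keep two ideas from \cite{CM26}: symmetry removes the expectations, and derivatives with respect to $X$ are estimated in a Lebesgue space that embeds into $\CC^\eta$. We use none of its results. The expansion in \cite{CM26} also yields a deterministic metric space of initial conditions on which the solution map is locally Lipschitz. That construction is of independent interest. It is not part of Theorem~\ref{thm:main} and we do not recover it.

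Applying a concentration inequality to a solution itself, through the linearised equation, is an established method. It is familiar from stochastic homogenisation, and Otto and Weber \cite{OW} use it for a quasilinear stochastic PDE. Closest to our argument is the work of Castillo and Dunlap \cite{CD} on scalar, weakly coupled critical reaction-diffusion equations with Gaussian data. They avoid tree expansions by combining the Gaussian Poincar\'e inequality with a deterministic bound on the Malliavin derivative, and they too cut off the non-linearity to obtain time-dependent Lipschitz bounds. Piernot and Ying \cite{PY} develop this approach in the supercritical case and apply the Poincar\'e inequality to the non-linear term in Duhamel's formula. Both works rely on the comparison principle, which is not available for the system \eqref{eq:A}. Here subcriticality takes its place.

\subsection{Notations and preliminaries}

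\textbf{Relations and parameters.}
We write $a\lesssim b$ if $a\le Cb$, where $C$ may depend on $n,F,\chi$, the law of $X$ and the exponents in use. It never depends on $\e$, on time variables, or on the functions being estimated. We fix once and for all
\[
\alpha=-\frac nq\in\Big(-\frac1k,0\Big)\;,\qquad c\in\Big(-\frac\alpha2,\frac1{2k}\Big)\;,\qquad\delta=\frac12-kc\in\Big(0,\frac12\Big)\;.
\]
Note that $-1<-2c<\alpha$. The norm of $L^r(\T^n)$ is $|\cdot|_r$ and that of $L^p(\P)$ is $\|\cdot\|_p$.

\medskip\noindent
\textbf{Function spaces.}
Let $\CP_t=\mre^{t\Delta}$ and $\CP_t\star g=\int_0^t\CP_{t-s}g_s\,\mrd s$. By Young's inequality,
\begin{equation}\label{eq:heat}
|\CP_t\xi|_r+\sqrt t\,|D\CP_t\xi|_r+t^{n/(2r)}|\CP_t\xi|_\infty\lesssim|\xi|_r\;,\qquad t\in(0,1]\;,\quad r\in[1,\infty]\;.
\end{equation}
For $\eta<0$, we equip $\CC^\eta=B^\eta_{\infty,\infty}$ with the norm
\[
|\xi|_{\CC^\eta}=\sup_{t\in(0,1]}t^{-\eta/2}|\CP_t\xi|_\infty\;,
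\]
which is equivalent to the usual ones \cite[Section~2.6.4]{Tri}. The Sobolev space $H^{-1}$ serves as an ambient space. By \eqref{eq:heat} and the equivalence $|\xi|_{H^{-1}}^2\asymp\int_0^1|\CP_t\xi|_2^2\,\mrd t$, we have $L^q\hookrightarrow\CC^\eta\hookrightarrow H^{-1}$ for $\eta\in(-1,\alpha]$.

To treat a function $v$ on $\T^n$ together with its gradient, we write
\[
J_tv=(v,\sqrt t\,Dv)\;.
\]
For $0\le s<t\le1$, the semigroup property and \eqref{eq:heat} give
\begin{align}
|J_t\CP_{t-s}\xi|_r&\lesssim(1-s/t)^{-1/2}\,|\xi|_r\;,\label{eq:heatL}\\
|\CP_{t-s}\xi|_{\CC^\eta}+t^{-\eta/2}|J_t\CP_{t-s}\xi|_\infty&\lesssim(1-s/t)^{(\eta-1)/2}\,|\xi|_{\CC^\eta}\;.\label{eq:heatC}
\end{align}
Finally, for a function $u$ of time and space, we set
\[
|u|_{\eta;t}=\sup_{s\in(0,t]}\big\{|u_s|_{\CC^\eta}+s^{-\eta/2}|J_su_s|_\infty\big\}\;.
\]
This norm is non-decreasing in $\eta$ and $t$, and $|\cdot|_{\eta;1}$ dominates the norm in \eqref{eq:convergence}.

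\section{Deterministic well-posedness}\label{sec:det}

In this section we solve the truncated equation and estimate its dependence on the initial condition. Let $\hat E=E\oplus\R\bfe$, where $\bfe$ is a unit vector orthogonal to $E$. Define $\hat F\colon\hat E\times\hat E^n\to E$ by
\[
\hat F(x+\lambda\bfe,y+\mu\bfe)=F_\crit(x,y)+\lambda\,(F-F_\crit)(x,y)
\]
for $x\in E$, $y\in E^n$, $\lambda\in\R$ and $\mu\in\R^n$. Thus $\lambda=0$ gives $F_\crit$ and $\lambda=1$ gives $F$. Since $\lambda$ multiplies only lower order terms, $\hat F$ has the same form as $F$, with the same $k$. Also $\hat F(0)=0$.

Fix a radial function $\theta\in\CC_c^\infty(\hat E\times\hat E^n;\R)$ equal to $1$ on the unit ball. For $t\in(0,1]$ and $(x,y)\in\hat E\times\hat E^n$, let
\[
G_t(x,y)=\theta(t^cx,t^cy)\,\hat F(x,t^{-1/2}y)\;,
\]
so that $G_t(J_tv)=\hat F(v,Dv)$ whenever $|J_tv|_\infty\le t^{-c}$. The truncated equation is
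\begin{equation}\label{eq:u}
u_t=\CP_t\xi+\CP_t\star f\;,\qquad f_t=G_t(J_tu_t)\;.
\end{equation}
As $f$ takes values in $E$, the $\bfe$-component of $u$ solves the linear heat equation. In particular, it stays constant if it is constant initially.

\begin{lemma}\label{lem:G}
For every $j\ge1$, we have $\sup_z|\nabla^jG_t(z)|\lesssim t^{\delta-1+(j-1)c}$.
\end{lemma}

\begin{proof}
Write $G_t(z)=t^{\delta-1-c}(\theta H_t)(t^cz)$, where
\[
H_t(x,y)=t^{\frac12+(k+1)c}\hat F(t^{-c}x,t^{-c-\frac12}y)\;.
\]
In passing from $\hat F$ to $H_t$, a monomial of degree $i\le k$ in $x$ and linear in $y$ is multiplied by $t^{(k-i)c}\le1$. A monomial of degree $i\le2k+1$ in $x$ alone is multiplied by $t^{\delta+(2k+1-i)c}\le1$. Hence each derivative of $\theta H_t$ is bounded uniformly in $t$.
\end{proof}

Let $\CB$ be the space of continuous $u\colon[0,1]\times\T^n\to\hat E$ such that $Du$ exists and is continuous for $t>0$ and $|u|_\CB<\infty$. Let $\CF$ be the space of continuous $g\colon(0,1]\times\T^n\to\hat E$ with $|g|_\CF<\infty$. The norms of these Banach spaces are
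\[
|u|_\CB=\sup_{t\in(0,1]}|J_tu_t|_\infty\;,\qquad|g|_\CF=\sup_{t\in(0,1]}t^{1-\delta}|g_t|_\infty\;.
\]
Note that $|u|_{\eta;1}\le2|u|_\CB$ for $\eta<0$.

For $\kappa\in[0,\delta)$ and $\beta\ge1$, consider the weight $w(t)=t^{-\kappa}\mre^{\beta t}\ge1$. Using $\mre^{-\beta(t-s)}\le(\beta(t-s))^{-\delta}$, we find
\[
\int_0^t(1-s/t)^{-1/2}s^{\delta-1}w(s)\,\mrd s\le\beta^{-\delta}w(t)\int_0^1(1-a)^{-\frac12-\delta}a^{\delta-\kappa-1}\,\mrd a\;.
\]
The last integral is finite because $\kappa<\delta<\frac12$. By \eqref{eq:heatL}, we thus have, uniformly in $\beta$,
\begin{equation}\label{eq:duhamel}
\frac{|J_t(\CP_t\star g)|_r}{w(t)}\lesssim\beta^{-\delta}\sup_{s\in(0,t]}\frac{s^{1-\delta}|g_s|_r}{w(s)}\;,\qquad r\in[1,\infty]\;.
\end{equation}

\begin{proposition}[Well-posedness of \eqref{eq:u}]\label{prop:wp}
For every $\xi\in\CC(\T^n;\hat E)$, equation \eqref{eq:u} has a unique solution $(u(\xi),f(\xi))\in\CB\times\CF$. The solution map is smooth, globally Lipschitz, and vanishes at $\xi=0$. Uniqueness also holds on every shorter time interval $[0,\tau]$.
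\end{proposition}

\begin{proof}
By Lemma~\ref{lem:G}, the functions $t^{1-\delta}G_t$, which vanish at $0$, have derivatives of each order $j\ge1$ bounded uniformly in $t$. By Taylor's formula, $u\mapsto G(Ju)$ is therefore a smooth and globally Lipschitz map $\CB\to\CF$. The linear maps $\CP\colon\CC(\T^n;\hat E)\to\CB$ and $\CP\star{}\colon\CF\to\CB$ are bounded by \eqref{eq:heatL} and \eqref{eq:duhamel}.

Take $\kappa=0$, $r=\infty$ and $\beta$ large in \eqref{eq:duhamel}. Then $u\mapsto\CP\xi+\CP\star G(Ju)$ is a contraction of $\CB$, uniformly in $\xi$, for the equivalent norm $\sup_t\mre^{-\beta t}|J_tu_t|_\infty$. The same is true on $[0,\tau]$. The claims follow from Banach's fixed point theorem and the implicit function theorem.
\end{proof}

The same weight controls the linearised equation in $L^q$.

\begin{lemma}\label{lem:linear}
Let $\kappa\in[0,\delta)$, $\tau\in(0,1]$ and $K\ge0$. Let $v=\CP\zeta+\CP\star g$ with $\zeta$ continuous and $g\in\CF$. Suppose that, for $t\in(0,\tau]$,
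\[
|J_t\CP_t\zeta|_q\lesssim Kt^{-\kappa}\;,\qquad|g_t|_q\lesssim t^{\delta-1}\big(|J_tv_t|_q+K\big)\;.
\]
Then $|J_tv_t|_q+t^{1-\delta}|g_t|_q\lesssim Kt^{-\kappa}$ for $t\in(0,\tau]$, uniformly in $K$ and $\tau$.
\end{lemma}

\begin{proof}
The quantity $m=\sup_{t\le\tau}|J_tv_t|_q/w(t)$ is finite since $v\in\CB$. By \eqref{eq:duhamel}, it satisfies $m\lesssim K+\beta^{-\delta}(m+K)$. Fixing $\beta$ large gives $m\lesssim K$, which bounds $v$, and then also $g$.
\end{proof}

For $\xi\in H^{-1}$, we write $u^\e(\xi)=u(\xi^\e)$ and $f^\e(\xi)=f(\xi^\e)$. These are smooth functions of $(\e,\xi)\in(0,\infty)\times H^{-1}$, because $\xi^\e\in\CC(\T^n;\hat E)$ is. \emph{A dot will always denote the derivative in $\e$.} The Lipschitz bound in Proposition~\ref{prop:wp} gives the crude estimate
\begin{equation}\label{eq:crude}
|\dot u^\e(\xi)|_\CB+|\dot f^\e(\xi)|_\CF\lesssim|\dot\xi^\e|_\infty\le C_\e|\xi|_{H^{-1}}\;,
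\end{equation}
which we use only to know that certain moments are finite.

With $\psi(x)=x\chi(x)$ and $\psi^\e=\e^{-n}\psi(\cdot/\e)$, we have $\dot\chi^\e=-\operatorname{div}\psi^\e$. We can let this divergence act on $\psi^\e$ or on the heat kernel. For $\kappa\in[0,\frac12]$ and $r\in[1,\infty]$, this yields
\begin{equation}\label{eq:moll}
|J_t\CP_t\dot\xi^\e|_r\lesssim\min\{\e^{-1},t^{-1/2}\}\,|\xi|_r\le\e^{2\kappa-1}t^{-\kappa}|\xi|_r\;.
\end{equation}
The next bound is the input for the spectral gap inequality. What matters is that it is linear in $\dot u^\e$ and integrable in $t$.

\begin{proposition}\label{prop:sens}
Let $\eta\in(-2c,0)$ and $\kappa\in[0,\delta)$. Uniformly in $\e,t\in(0,1]$, in $\xi\in H^{-1}(\T^n;\hat E)$, and in $h\in L^q(\T^n;\hat E)$ with $|h|_q\le1$,
\[
|\partial_h\dot f^\e_t(\xi)|_q\lesssim t^{\delta-\kappa-1}\big(\e^{2\kappa-1}+|\dot u^\e(\xi)|_{\eta;t}\big)\;.
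\]
\end{proposition}

\begin{proof}
Write $u=u^\e(\xi)$ and $f=f^\e(\xi)$. Differentiating \eqref{eq:u} in the direction $h$ gives
\[
\partial_hu=\CP h^\e+\CP\star\partial_hf\;,\qquad\partial_hf_t=\nabla G_t(J_tu_t)[J_t\partial_hu_t]\;.
\]
By Lemma~\ref{lem:G}, we can apply Lemma~\ref{lem:linear} with $\kappa=0$ and $K=\tau=1$, so $|J_t\partial_hu_t|_q\lesssim1$. Differentiating again, now in $\e$, gives $\partial_h\dot u=\CP\dot h^\e+\CP\star\partial_h\dot f$ with
\[
\partial_h\dot f_t=\nabla G_t(J_tu_t)[J_t\partial_h\dot u_t]+\nabla^2G_t(J_tu_t)[J_t\dot u_t,J_t\partial_hu_t]\;.
\]
Fix $\tau\in(0,1]$ and let $K=\e^{2\kappa-1}+|\dot u|_{\eta;\tau}$. For $t\le\tau$, the $L^q$-norm of the last term is at most a constant times
\[
t^{\delta-1+c}\,|J_t\dot u_t|_\infty\,|J_t\partial_hu_t|_q\lesssim t^{\delta-1+c+\eta/2}K\le t^{\delta-1}K\;.
\]
Hence $|\partial_h\dot f_t|_q\lesssim t^{\delta-1}(|J_t\partial_h\dot u_t|_q+K)$. Moreover, $|J_t\CP_t\dot h^\e|_q\lesssim Kt^{-\kappa}$ by \eqref{eq:moll}. Lemma~\ref{lem:linear} now gives the claim at $t=\tau$.
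\end{proof}

\section{Probabilistic estimates}\label{sec:prob}

From now on, Assumption~\ref{ass:field} is in force. We will see in Lemma~\ref{lem:besov} that $X\in H^{-1}$ almost surely, so that $u^\e(X+\bfe)$ is defined. The aim of this section is the following estimate.

\begin{theorem}\label{thm:speed}
Let $\eta\in(-2c,\alpha)$, $0<\kappa<\min\{\delta,\frac{\alpha-\eta}2\}$ and $p\in[1,\infty)$. Uniformly in $\e\in(0,1]$,
\[
\big\|\,|\dot u^\e(X+\bfe)|_{\eta;1}\big\|_p\lesssim\e^{2\kappa-1}\;.
\]
\end{theorem}

We need two standard consequences of \eqref{eq:SG} and one of the symmetry. The first lemma and its proof are classical, see e.g.\ \cite[Section~2]{Mil}.

\begin{lemma}\label{lem:SGp}
Let $p\ge2$ be an even integer and let $\Phi$ be cylindrical with $|\nabla\Phi|(X)\in L^p(\P)$. Then $\Phi(X)\in L^p(\P)$ and
\begin{equation}\label{eq:SGp}
\|\Phi(X)-\E\Phi(X)\|_p\lesssim\big\||\nabla\Phi|(X)\big\|_p\;.
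\end{equation}
\end{lemma}

\begin{proof}
Let $m$ be a median of $\Phi(X)$. Let $\rho\ge0$ be smooth and bounded, with $|\rho'|\le1$ and $\rho=0$ on $(-\infty,0]$. Then $Z=\rho(\Phi(X)-m)$ vanishes with probability at least $\frac12$, so $(\E Z^{p/2})^2\le\frac12\E Z^p$ by Cauchy--Schwarz. By \eqref{eq:SG} and H\"older's inequality,
\[
\E Z^p\le2\Var(Z^{p/2})\lesssim\E\big[Z^{p-2}|\nabla\Phi|(X)^2\big]\le\|Z\|_p^{p-2}\big\||\nabla\Phi|(X)\big\|_p^2\;.
\]
Thus $\|Z\|_p\lesssim\||\nabla\Phi|(X)\|_p$. Let $\rho(x)\to\max\{x,0\}$, use Fatou's lemma, and repeat the argument for $-\Phi$. This gives the same bound for $\|\Phi(X)-m\|_p$, which implies \eqref{eq:SGp}.
\end{proof}

\begin{lemma}\label{lem:besov}
Let $\eta<\alpha$ and let $p$ be an even integer with $p(\alpha-\eta)>n$.
\begin{enumerate}[label=(\roman*)]
\item\label{it:X} We have $|X|_{\CC^\eta}\in L^p(\P)$. Consequently, $|X|_{H^{-1}}$ has moments of all orders.
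\item\label{it:Psi} Let $\Psi\colon H^{-1}(\T^n;E)\to L^q(\T^n;E)$ be smooth and set $\Lambda(\xi)=\sup_{|h|_q\le1}|\partial_h\Psi(\xi)|_q$. If $|\Psi(\xi)|_q$ and $\Lambda(\xi)$ grow at most linearly in $|\xi|_{H^{-1}}$, then, with a constant independent of $\Psi$,
\[
\big\|\,|\Psi(X)-\E\Psi(X)|_{\CC^\eta}\big\|_p\lesssim\|\Lambda(X)\|_p\;.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be a random distribution. By \eqref{eq:heat}, $|\CP_tY|_\infty\lesssim s^{-n/(2p)}|\CP_sY|_p$ for $s\in[t/4,t/2]$. Taking $p$-th powers and averaging over $s$ gives
\[
|Y|_{\CC^\eta}^p\lesssim\int_0^1s^{-(p\eta+n)/2}\,|\CP_sY|_p^p\,\frac{\mrd s}s\;.
\]
Since $p(\alpha-\eta)>n$, Fubini's theorem yields
\begin{equation}\label{eq:pointwise}
\big\|\,|Y|_{\CC^\eta}\big\|_p\lesssim\sup_{s\in(0,1]}\sup_{x\in\T^n}s^{-\alpha/2}\|\CP_sY(x)\|_p\;.
\end{equation}

\ref{it:X} Each component $\Phi$ of $\xi\mapsto\CP_s\xi(x)$ is cylindrical, and $|\nabla\Phi|\lesssim s^{\alpha/2}$ by \eqref{eq:heat}. So Lemma~\ref{lem:SGp} applies. By stationarity, $\E\,\CP_sX(x)$ is the expectation of the zeroth Fourier mode of $X$, which depends on neither $s$ nor $x$. Therefore $\|\CP_sX(x)\|_p\lesssim s^{\alpha/2}$, and we conclude by \eqref{eq:pointwise}. For the second claim, take $\eta>-1$.

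\ref{it:Psi} Let $\Phi$ be a component of $\xi\mapsto(\CP_s\Psi(\xi))(x)$. By \eqref{eq:heat}, $|\nabla\Phi|\lesssim s^{\alpha/2}\Lambda$. In view of \eqref{eq:pointwise}, it suffices to show that \eqref{eq:SGp} holds for this $\Phi$.

Let $\Pi_m$ be convolution with the $m$-th Fej\'er kernel on $\T^n$. It has finite rank, has norm at most one on $L^q$ and on $H^{-1}$, and converges strongly to the identity on $H^{-1}$. Hence $\Phi\circ\Pi_m$ is cylindrical and $|\nabla(\Phi\circ\Pi_m)|\le|\nabla\Phi|\circ\Pi_m$. Lemma~\ref{lem:SGp} thus gives \eqref{eq:SGp} with $\Pi_mX$ in place of $X$, uniformly in $m$. Both $\Phi$ and $|\nabla\Phi|$ are continuous on $H^{-1}$ and grow at most linearly. By \ref{it:X} and dominated convergence, we may let $m\to\infty$.
\end{proof}

\begin{lemma}\label{lem:centred}
For all $\e,t\in(0,1]$, we have $\E\dot f^\e_t(X)=0$.
\end{lemma}

\begin{proof}
The expectation exists by \eqref{eq:crude} and Lemma~\ref{lem:besov}\ref{it:X}. If $\xi$ is $E$-valued, so is $u^\e(\xi)$, and $\hat F=F_\crit$ on $E\times E^n$. If $F_\crit\equiv0$, it follows that $f^\e(X)=0$ and we are done.

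Otherwise, let $S=-\CR^\sigma$. The parity condition on $\sigma$ gives
\[
F_\crit\big(-x,-(-1)^\sigma y\big)=(-1)^{k+\sigma+1}Q_k(x,y)-P_{2k+1}(x)=-F_\crit(x,y)\;.
\]
Since $\theta$ is radial, we deduce that $G_t(J_tSv)=S\,G_t(J_tv)$ for $E$-valued $v$. The map $S$ also commutes with $\CP_t$ and, as $\chi$ is even, with mollification. Uniqueness in Proposition~\ref{prop:wp} gives $f^\e_t(S\xi)=Sf^\e_t(\xi)$ for $E$-valued $\xi$, and so $\dot f^\e_t(S\xi)=S\dot f^\e_t(\xi)$. The same holds for translations in place of $S$. All these maps preserve the law of $X$. Hence $\E\dot f^\e_t(X)$ is a constant function fixed by $S$, and so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:speed}]
Let $\gamma=\delta-\kappa>0$. It suffices to treat large $p$. Since $\eta>-1$, we may assume that $p$ is an even integer such that, with $p'=p/(p-1)$,
\begin{equation}\label{eq:p}
p(\alpha-\eta)>n\;,\qquad p'(1-\eta)/2<1\;,\qquad p'(1-\gamma)<1\;.
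\end{equation}
Fix $\e\in(0,1]$ and define
\[
N_t=\sup_{\lambda\in[0,1]}|\dot u^\e(X+\lambda\bfe)|_{\eta;t}\;,\qquad
Z_t=t^{1-\gamma}\sup_{\lambda\in[0,1]}|\dot f^\e_t(X+\lambda\bfe)|_{\CC^\eta}\;.
\]
By \eqref{eq:crude} and Lemma~\ref{lem:besov}\ref{it:X}, $\E N_1^p<\infty$. We bound each of $Z$ and $N$ in terms of the other.

\medskip\noindent\textbf{Bound on $Z$.}
Apply Proposition~\ref{prop:sens} with the constant function $h=\bfe$ and integrate in $\lambda$. Since $L^q\hookrightarrow\CC^\eta$, this gives
\[
Z_t\lesssim t^{1-\gamma}|\dot f^\e_t(X)|_{\CC^\eta}+\e^{2\kappa-1}+N_t\;.
\]
For the first term on the right, we use Lemma~\ref{lem:besov}\ref{it:Psi} with $\Psi=\dot f^\e_t$. The growth conditions hold by \eqref{eq:crude} and Proposition~\ref{prop:sens}. The same proposition gives $\Lambda(X)\lesssim t^{\gamma-1}(\e^{2\kappa-1}+N_t)$, and $\E\Psi(X)=0$ by Lemma~\ref{lem:centred}. Therefore
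\begin{equation}\label{eq:Z}
\|Z_t\|_p\lesssim\e^{2\kappa-1}+\|N_t\|_p\;.
\end{equation}

\noindent\textbf{Bound on $N$.}
Since $(X+\lambda\bfe)^\e=X^\e+\lambda\bfe$, differentiating \eqref{eq:u} gives
\[
\dot u^\e(X+\lambda\bfe)=\CP\dot X^\e+\CP\star\dot f^\e(X+\lambda\bfe)\;.
\]
By \eqref{eq:heatC} and then H\"older's inequality,
\begin{equation}\label{eq:N}
\begin{aligned}
N_t&\lesssim|\dot X^\e|_{\CC^\eta}+\sup_{\tau\le t}\int_0^\tau(1-s/\tau)^{(\eta-1)/2}s^{\gamma-1}Z_s\,\mrd s\\
&\lesssim|\dot X^\e|_{\CC^\eta}+\Big(\int_0^tZ_s^p\,\mrd s\Big)^{1/p}\;.
\end{aligned}
\end{equation}
Here we used that, by \eqref{eq:p}, the $p'$-th power of the kernel has integral $C\tau^{1-p'(1-\gamma)}\le C$. Next, \eqref{eq:moll} at time $t/2$, applied to $\xi=\CP_{t/2}X$, shows that
\[
|\CP_t\dot X^\e|_\infty\lesssim\e^{2\kappa-1}t^{-\kappa}|\CP_{t/2}X|_\infty\lesssim\e^{2\kappa-1}t^{\eta/2}|X|_{\CC^{\eta+2\kappa}}\;.
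\]
As $\eta+2\kappa<\alpha$, Lemma~\ref{lem:besov}\ref{it:X} gives $\||\dot X^\e|_{\CC^\eta}\|_p\lesssim\e^{2\kappa-1}$.

\medskip
Combining this with \eqref{eq:Z} and \eqref{eq:N}, we obtain
\[
\E N_t^p\lesssim\e^{(2\kappa-1)p}+\int_0^t\E N_s^p\,\mrd s\;,\qquad t\in(0,1]\;.
\]
Gr\"onwall's lemma yields $\|N_1\|_p\lesssim\e^{2\kappa-1}$, which contains the claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $u^\e=u^\e(X+\bfe)$. The norms in the statement are non-decreasing in $\eta$, so it is enough to consider $\eta\in(-2c,\alpha)$.

\medskip\noindent\textbf{Convergence.}
Let $\ell_\eta(\e)=\int_0^\e|\dot u^a|_{\eta;1}\,\mrd a$. By Theorem~\ref{thm:speed} and Minkowski's inequality, there is $\kappa>0$ such that $\|\ell_\eta(\e)\|_p\lesssim\e^{2\kappa}$ for every $p<\infty$. In particular, $\ell_\eta(1)$ is almost surely finite, so $\ell_\eta(\e)\to0$ as $\e\downarrow0$, both almost surely and in $L^p(\P)$. For $0<\bar\e<\e$, we have $|u^\e-u^{\bar\e}|_{\eta;1}\le\ell_\eta(\e)$. Hence $u^\e$ almost surely has a limit $u^0$, which does not depend on $\eta$, and
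\begin{equation}\label{eq:limit}
|u^\e-u^0|_{\eta;1}\le\ell_\eta(\e)\;.
\end{equation}
Each $u^\e$ belongs to $\CC([0,1];\CC^\eta)$ and starts from $X^\e+\bfe$. The convergence holds in this space, and $X^\e\to X$ as distributions. Thus $u^0\in\CC([0,1];\CC^\eta)$ and $u^0_0=X+\bfe$.

\medskip\noindent\textbf{Removing the cutoff.}
Fix one exponent $\eta_0\in(-2c,\alpha)$ and set
\[
\nu=c+\eta_0/2>0\;,\qquad M=|u^1|_{\eta_0;1}+\ell_{\eta_0}(1)\;,\qquad T=(2+M)^{-1/\nu}\;.
\]
By Proposition~\ref{prop:wp}, $|u^1|_{\eta_0;1}\lesssim1+|X|_{H^{-1}}$, so $M$ has moments of all orders. Hence $T\in(0,1)$ almost surely and $\E[T^{-p}]<\infty$ for all $p$. For all $\e\in(0,1]$ and $t\in(0,T]$,
\[
t^c|J_tu^\e_t|_\infty\le t^\nu|u^\e|_{\eta_0;1}\le T^\nu M\le1\;.
\]
The cutoff is therefore inactive up to time $T$. The $\bfe$-component of $u^\e$ equals $1$, so $u^\e-\bfe$ is an $E$-valued distributional solution of \eqref{eq:A} on $(0,T)\times\T^n$. By \eqref{eq:limit}, $u^\e$ and $Du^\e$ converge locally uniformly for $t>0$, so the same is true of
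\[
A=u^0-\bfe\;.
\]
These solutions are continuous and have continuous spatial gradients. By interior parabolic regularity (the usual Schauder bootstrap), they are smooth on $(0,T)\times\T^n$.

\medskip\noindent\textbf{Identifying $A^\e$.}
Since $A^\e$ is smooth up to $t=0$, we have $t^c|J_t(A^\e_t+\bfe)|_\infty\le1$ on some interval $(0,\tau]$. There $A^\e+\bfe$ solves \eqref{eq:u}, and so it equals $u^\e$ by Proposition~\ref{prop:wp}. Consequently, $u^\e-\bfe$ is a smooth solution of \eqref{eq:A} on $[0,T)\times\T^n$ with initial condition $X^\e$. By maximality, $A^\e$ exists on $[0,T)$ and equals $u^\e-\bfe$ there.

Now \eqref{eq:convergence} follows from \eqref{eq:limit}. Finally, $|A_t-X|_{\CC^\eta}\to0$ as $t\downarrow0$ by the continuity of $u^0$ at $t=0$.
\end{proof}

\end{document}
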